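\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\pf}{\noindent{\em Proof}. }
\newcommand{\done}{\hfill$\Box$\medskip}

\title{Renormalization and Absolutely Continuous Invariant Measures for Weakly Coupled Logistic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study smooth perturbations of the product of two quadratic maps $P_a(x)=x^2+a$. We construct an open set of one-parameter families, accumulating on $(P_a\times P_a)_a$, each of which has an ergodic absolutely continuous invariant measure with two positive Lyapunov exponents for an interval of parameters. This answers a question of Berger and Yoccoz. The measures persist under $C^2$ perturbations, and they appear near every planar map in which a repelling focus has a homoclinic orbit through a fold. They can also be chosen to converge to the product of the one-dimensional invariant measures as the coupling tends to zero.
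\end{abstract}

\section{Introduction}

Take two copies of the logistic map, written as $P_a(x)=x^2+a$, and run them side by side. By Jakobson's theorem \cite{J}, for a positive measure set of parameters each copy has an absolutely continuous invariant measure with a positive Lyapunov exponent. The product of these measures describes a chaotic motion which expands in every direction of the plane. Now let the two copies interact weakly. Can such a measure still be found with positive probability in $a$? Does this survive a small change in the interaction? Can the statistics of the coupled system resemble those of the uncoupled one?

Berger and Yoccoz \cite[Problem 2.7]{BY} asked the first two questions in the following form, as a two-dimensional generalization of Jakobson's theorem. {\em Is there an open set of smooth one-parameter families $(f_a)$ of endomorphisms of the plane, accumulating on $(P_a\times P_a)_a$, such that with positive probability in $a$ the map $f_a$ has an ergodic absolutely continuous invariant measure with two positive Lyapunov exponents?}

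Parameter exclusion has been extended from interval maps (\cite{J}, \cite{BC1}) to rational maps by Rees \cite{R}, and to attractors with one unstable direction (\cite{BC2}, \cite{MV}, \cite{WY}). Viana \cite{V} found open sets of maps of an annulus with critical points and two positive exponents. Their invariant measures were constructed by Alves \cite{A}, and a general theory followed (\cite{ABV}, \cite{G}). Viana's maps, like the partially hyperbolic endomorphisms of Tsujii \cite{Ts}, have a uniformly expanded direction which the critical set never collapses. Quadratic maps of the plane arise as return maps in the work of Tatjer \cite{Ta}, and two-dimensional attractors have been obtained for piecewise linear models of them (\cite{PRV}). None of these results applies to a general perturbation of $P_a\times P_a$. Such a map is not conformal, it is folded in both directions, and its critical set consists of curves.

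In this paper we give a positive answer to the question of Berger and Yoccoz, and the parameter sets we obtain contain intervals. We show that after a small perturbation, a return map can approximate any composition of folds and diffeomorphisms of the plane. We then find, among such compositions, a map of an annulus which has the required measure robustly. We do not use Viana's example itself: it wraps an annulus around itself and is folded along a closed curve, while our folds are along lines. In our model the critical curves run across the annulus.

The plan of placing a chosen system inside a return map goes back to the work on universal maps of Gonchenko, Turaev and Shilnikov \cite{GTS} and Turaev \cite{Tu}. Berger and Turaev \cite{BT} used it for Herman's positive entropy conjecture. Those papers concern diffeomorphisms. Our model uses Viana's mechanism, in which a strongly expanded coordinate randomizes the other one.

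Section~\ref{sec:setting} contains the setting and the statements. Section~\ref{sec:annulus} gives an open condition under which a map of an annulus has a measure of the required kind. Section~\ref{sec:construction} constructs the return maps. In Section~\ref{sec:measure} we define the model and prove the theorems.

\subsection{Expanding Measures}

Smooth means $C^\infty$. Maps, families of maps and vector fields are said to converge if all their derivatives converge uniformly on compact sets.

An {\em expanding measure} for a smooth map $f:\R^2\to\R^2$ is a compactly supported ergodic invariant probability measure which is absolutely continuous with respect to area and has two positive Lyapunov exponents. We write $f\in\U$ if there is a compact set $K$ such that every smooth map sufficiently $C^2$-close to $f$ on $K$ has an expanding measure. The set $\U$ is open.

\section{Setting and Statement of Results}
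\label{sec:setting}

\subsection{A Class of Planar Maps}

A critical point $z$ of $f$ is a {\em fold point} if, in suitable local coordinates at $z$ and $f(z)$, the map is
\[
F(x,y)=(y,x^2).
\]
By Whitney's normal form, this holds exactly when $Df(z)$ has rank one and $\det Df$ has nonzero derivative along $\ker Df(z)$.

A periodic point $p$ of least period $k$ is a {\em source} if both eigenvalues of $Df^k(p)$ have modulus greater than one. It is a {\em repelling focus} if, in addition, they are not real. A {\em homoclinic orbit} of a source is a sequence $(z_j)_{j\in\mathbb{Z}}$ with $f(z_j)=z_{j+1}$, other than the cycle of $p$, such that $z_{kj}\to p$ as $j\to-\infty$ and $z_{kj}=p$ for all large $j$. It is {\em regular} if no $z_j$ is critical. It is {\em folded} if exactly one $z_j$ is critical and that point is a fold point.

\begin{definition}
A smooth map of $\R^2$ belongs to $\M$ if it has a repelling focus with a folded homoclinic orbit.
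\end{definition}

This is the analogue for sources of a homoclinic tangency.

\subsection{Introduction of the Coupling}
\label{sec:coupling}

The map $P_{-2}\times P_{-2}$ has the source $(2,2)$ and the folded homoclinic orbit
\[
\cdots\mapsto(\sqrt2,2)\mapsto(0,2)\mapsto(-2,2)\mapsto(2,2).
\]
Let $(f_a)_{a\in\R}$ be a smooth family close to the product family, and let $a$ be near $-2$. The source continues to a source $p_a$. Near $(0,2)$ the critical set is a curve of fold points $\gamma_a(y)$, parametrized by the second coordinate. For the product family, the equation $f_a^2(\gamma_a(y))-p_a=0$ reads
\[
(a^2+a-x_a,\;P_a^2(y)-x_a)=0,\qquad x_a=\tfrac12(1+\sqrt{1-4a}).
\]
At the solution $(a,y)=(-2,2)$ its Jacobian matrix is triangular, with diagonal entries $-8/3$ and $16$. So the solution continues to a solution $(a_*,y_*)$ depending continuously on the family. The regular backward orbit of $(0,2)$ converging to the source also persists, for nearby points and nearby maps. Hence, for all families in a neighborhood $\mathcal{N}$ of the product family, $p_{a_*}$ has a folded homoclinic orbit under $f_{a_*}$.

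We make one assumption on the coupling.

\medskip
\noindent(A)\quad The eigenvalues of $Df_{a_*}(p_{a_*})$ are not real.
\medskip

Let $\mathcal{V}$ be the set of families in $\mathcal{N}$ satisfying (A). It is open, and $f_{a_*}\in\M$ for each of its members. For all small $\varepsilon\neq0$ it contains
\begin{equation}
\label{eq:example}
f_a(x,y)=\big(x^2+a+\varepsilon(y-2),\;y^2+a-\varepsilon(x-2)\big).
\end{equation}
Indeed, $p_{a_*}=(x,y)$ is within $O(\varepsilon)$ of $(2,2)$. Subtracting the two fixed point equations gives $(x-y)(1-x-y)=\varepsilon(x+y-4)$, so $x-y=O(\varepsilon^2)$. The discriminant $4(x-y)^2-4\varepsilon^2$ is therefore negative. In particular, $\mathcal{V}$ accumulates on the product family.

\subsection{Statement of Results}

\begin{theorem}
\label{thm:general}
Let $f\in\M$, with repelling focus $p$. There are maps $f_n\in\U$ converging to $f$. They have expanding measures $\mu_n$ which converge weakly to the invariant probability on the cycle of $p$.
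\end{theorem}

Applying this to $f_{a_*}$ answers the question of Berger and Yoccoz.

\begin{theorem}
\label{thm:families}
There is an open and dense subset $\mathcal{W}$ of $\mathcal{V}$ such that, for every family in $\mathcal{W}$, the map $f_a$ has an expanding measure for all $a$ in a nonempty open interval. In particular, $\mathcal{W}$ is an open set of families accumulating on $(P_a\times P_a)_a$.
\end{theorem}

The parameter $-2$ is not special, and the measures can be made to approximate that of the uncoupled system. Call $a\in[-2,-1)$ {\em exact} if every subinterval of $I_a=[a,a^2+a]$ is mapped onto $I_a$ by some iterate of $P_a$.

\begin{theorem}
\label{thm:limit}
If $a$ is exact, there are maps $f_n\in\U$ converging to $P_a\times P_a$. If moreover $P_a$ has a mixing absolutely continuous invariant probability $\nu$ on $I_a$, the $f_n$ can be chosen with expanding measures converging weakly to $\nu\times\nu$.
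\end{theorem}

Both hypotheses hold for a positive measure set of parameters near $-2$ (\cite{BC1}, \cite{Y}).

\medskip
\noindent{\bf Remark.} Our measures are carried by the forward images of a small annulus with a long return time. We obtain no lower bound, uniform in the size of the coupling, for the length of the parameter intervals. Nor do we prove that the particular family (\ref{eq:example}) lies in $\mathcal{W}$. The question in \cite{BY} requires neither.

\subsection{Some Properties of Maps in the Class $\M$}
\label{sec:properties}

Let $f\in\M$. The two eigenvalues at $p$ have the same modulus, so there are no resonances. By Sternberg's theorem \cite{St}, there is a smooth coordinate $z\in\mathbb{C}$ centered at $p$ in which $f^k(z)=\lambda z$ for $|z|<1$.

Going far enough back along a homoclinic orbit, we reach a point $\zeta$ with $0<|\zeta|<1$ whose predecessors under $f^k$ are the points $\lambda^{-j}\zeta$. We call $\zeta$ a {\em base point} of the orbit. The germ at $\zeta$ of an iterate of $f^k$ sending $\zeta$ to $0$ is a {\em transition map}. Conversely, any such $\zeta$ which is sent to $0$ determines a homoclinic orbit. The transition map of a regular orbit is a local diffeomorphism. For the folded orbit we denote the base point by $c$ and the transition map by $\Phi$. There are local diffeomorphisms $\chi,\omega$ with
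\begin{equation}
\label{eq:normal}
\Phi(\chi(x,y))=\omega(y,x^2),\qquad \chi(0)=c,\quad\omega(0)=0.
\end{equation}

Let $\M_0$ consist of those $f\in\M$ for which $\lambda/|\lambda|$ is not a root of unity and $p$ also has a regular homoclinic orbit.

\begin{lemma}
\label{lem:prepare}
(a) A source $p$ of $f$ with a folded homoclinic orbit still has one under $f\circ h$, provided the diffeomorphism $h$ fixes $p$, is supported in a sufficiently small neighborhood of $p$, and is close to the identity.

(b) Every $f\in\M$ is a limit of maps in $\M_0$ with the same cycle.
\end{lemma}

\pf (a) Fix a neighborhood $W$ of $p$ contracted by the local inverse of $f^k$, and a term $z_{kj}\in W$ of the orbit preceding the fold point. The forward orbit of this term is a finite set. It is unchanged if it meets the support of $h$ only at $p$. The local inverse of $(f\circ h)^k$ still contracts $W$, and provides a regular backward orbit converging to $p$.

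(b) Apply (a) with $h$ equal near $p$ to a small rotation in the linearizing coordinate. We may thus assume that $\lambda/|\lambda|$ is not a root of unity.

Take a small neighborhood $W_*$ of the last term of the folded orbit which is not on the cycle, with no other term in its closure. Shrink the linearizing disc so that it and its first $k$ images miss $W_*$. For small $t\ge0$, a modification of $f$ of size $O(t)$ in $W_*$ changes the transition map, on a fixed neighborhood of $c$, to
\[
\Phi_t(\chi(x,y))=\omega(y,x^2-t).
\]
For $t>0$, the point $\zeta_t=\chi(\sqrt t,0)$ is a base point of a regular homoclinic orbit.

Let $H$ be the second component of $\omega^{-1}$. The directions of the points $\lambda^{-n}c$ are dense, so $H(\lambda^{-n}c)<0$ for arbitrarily large $n$. For such $n$, the function $t\mapsto H(\lambda^{-n}\zeta_t)+t$ is negative at $0$ and positive at $C|\lambda|^{-n}$, where $C$ is a large constant. At a zero $t>0$ we have $\lambda^{-n}\zeta_t=\omega(y,-t)=\Phi_t(\chi(0,y))$ for some small $y$. Then $\chi(0,y)$ is a base point of a folded homoclinic orbit. \done

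\begin{lemma}
\label{lem:markers}
Let $f\in\M_0$ and $\ell\ge1$. There are $\ell$ regular homoclinic orbits, with base points $\zeta_1,\dots,\zeta_\ell$, such that each $\zeta_i$ lies neither on the folded orbit nor on any of the other $\ell-1$ orbits.
\end{lemma}

\pf Let $\zeta$ and $\Psi$ be a base point and a transition map of a regular orbit. For large $j$ the points $\Psi^{-1}(\lambda^{-j}\zeta)$ are distinct base points of regular orbits, and they converge to $\zeta$. Choose $\ell$ of them so that, together with $c$, no two differ by a factor in $\lambda^{\mathbb{Z}}$. Close enough to $p$, an orbit with base point $\zeta'$ consists only of $p$ and points $\lambda^{-j}\zeta'$. So it suffices to multiply the chosen points by a high power of $\lambda^{-1}$. \done

\subsection{Compositions of Folds}

Call an affine map {\em triangular} if it has the form
\[
B(x,y)=(\alpha x+b,\;\beta x+\gamma y+b'),\qquad\alpha\gamma\ne0 .
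\]
Let $\Sg_0$ be the set of maps $B_\ell\circ F\circ B_{\ell-1}\circ\cdots\circ F\circ B_0$ with $\ell\ge1$ and all $B_i$ triangular, and let $\Sg$ be its closure. Composition is continuous, so $\Sg$ is a semigroup. The proof of Theorem~\ref{thm:general} has three steps.
\begin{enumerate}
\item[(1)] Certain skew products of an annulus have expanding measures, as do all nearby maps (Section~\ref{sec:annulus}).
\item[(2)] Every element of $\Sg_0$ is a limit of rescaled return maps of perturbations of $f$ (Section~\ref{sec:returns}).
\item[(3)] One of the skew products in (1) is a limit of restrictions of elements of $\Sg_0$ (Sections~\ref{sec:diffeos}, \ref{sec:wrapping} and \ref{sec:model}).
\end{enumerate}

\section{Nonuniformly Expanding Maps of an Annulus}
\label{sec:annulus}

Let $\T=\R/2\pi\mathbb{Z}$ and $\A=\T\times[-w,w]$. For a map $G:\A\to\A$, write $m(z)=\|DG(z)^{-1}\|^{-1}$ and $S_n\psi=\sum_{i<n}\psi\circ G^i$.

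\subsection{A Criterion for Existence}

Let $G:\A\to\A$ be smooth. Let $\Sigma\supset\partial\A$ be a closed set of zero area, outside which $G$ is a local diffeomorphism. Put $d(z)=\mathrm{dist}(z,\Sigma)$, and let $\Delta_\delta(z)$ equal $-\log d(z)$ if $d(z)<\delta$ and $0$ otherwise.

The existence statement below is due to Alves, Bonatti and Viana \cite{ABV}. We use the version of Gou\"ezel \cite[Theorem 1.1]{G}, in the form without transitivity which is also proved there.

\begin{theorem}
\label{thm:criterion}
Suppose there are $C,\lambda_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] $m\ge d/C$, and the values of $\log m$, and of $\log|\det DG|$, at $z$ and $z'$ differ by at most $C\,\mathrm{dist}(z,z')/d(z)$ whenever $\mathrm{dist}(z,z')<d(z)/2$.
\item[(ii)] For every $\varepsilon>0$ there are $\delta,c_0>0$ such that
\[
\Leb\{S_n\log m<\lambda_0n\ \mbox{ or }\ S_n\Delta_\delta>\varepsilon n\}=O(e^{-c_0n^{1/4}}).
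\]
\end{enumerate}
Then $G$ has an ergodic absolutely continuous invariant probability measure.
\end{theorem}

By (ii) and the Borel--Cantelli lemma, both Lyapunov exponents of this measure are at least $\lambda_0$.

\subsection{Conditions on the Fiber Maps}

Let $\phi:\A\to(-w,w)$ be a smooth function of $(\tau,y)$. We assume the following.

\medskip
\noindent(H1)\quad $|\partial_\tau\phi|\le\frac12$.

\smallskip
\noindent(H2)\quad $\partial_y\phi$ and $\partial_\tau\partial_y\phi$ have no common zero.

\smallskip
\noindent(H3)\quad $\int_0^{2\pi}|\partial_y\phi(\tau,y)|^{-1/2}\,d\tau\le\frac14$ for every $y\in[-w,w]$.
\medskip

For a positive integer $q$, define $G_q(\theta,y)=(q\theta,\phi(q\theta,y))$.

\begin{proposition}
\label{prop:robust}
For every sufficiently large $q$, each smooth map $G$ in some $C^2$ neighborhood of $G_q$ sends $\A$ into its interior and satisfies the hypotheses of Theorem~\ref{thm:criterion} with $\lambda_0=1$.
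\end{proposition}

In the rest of this section, $q$ is first taken large and $G$ is then taken close to $G_q$. We put $J=q^{-1}\det DG$. For $G=G_q$ we have $J(\theta,y)=\partial_y\phi(q\theta,y)$.

\subsection{Standard Curves}

We use standard pairs, as in Dolgopyat \cite{D}. Let $K_2=1+\max|\partial_\tau^2\phi|$. A {\em standard curve} is the graph of a function $Y:I\to[-w,w]$, where $1\le|I|\le2$, $|Y'|\le1$ and $|Y''|\le K_2$. A {\em standard measure} is a probability $\rho(\theta)\,d\theta$ on a standard curve, with $|(\log\rho)'|\le\frac14$. Note that $\rho\le2/|I|$.

\begin{lemma}
\label{lem:standard}
There is $C>0$ such that every standard measure $\nu$ has the following properties.
\begin{enumerate}
\item[(a)] Its curve can be cut into pieces, each of which $G$ maps onto a standard curve. The coordinate $\theta$ is expanded by at least $q/2$, and the conditional measures are sent to standard measures.
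\item[(b)] $\nu\{|J|\le r\}\le Cr$ for all $r>0$.
\item[(c)] $\int\log|J|\,d\nu\ge2$.
\end{enumerate}
\end{lemma}

\pf (a) Lift $\theta$ to $\R$, and let $g(\theta)$ be the first coordinate of $G(\theta,Y(\theta))$. For $G=G_q$ we have $g'=q$ and $g''=0$. The image curve is the graph of $\tilde Y(\tau)=\phi(\tau,Y(\tau/q))$, and
\[
|\tilde Y'|\le\tfrac12+O(1/q),\qquad|\tilde Y''|\le K_2-1+O(1/q).
\]
All these derivatives depend continuously on the 2-jets of $G$ and $Y$, and the latter range over a compact set. So for $G$ near $G_q$ we have $g'\ge q/2$, $|g''|\le1$, $|\tilde Y'|\le1$ and $|\tilde Y''|\le K_2$. The image density $(\rho/g')\circ g^{-1}$ has logarithmic derivative at most $\frac2q(\frac14+\frac2q)\le\frac14$ in absolute value. It remains to cut $g(I)$ into intervals of length between 1 and 2.

(b), (c) Let $u$ be a function on an interval of length at most $2\pi$ which is $\eta$-close in $C^1$ to $\partial_y\phi(\cdot,y)$ for some $y$. If $\eta$ is small, (H2) and compactness allow us to split the interval into boundedly many pieces, on each of which $|u|$ or $|u'|$ is bounded below by a fixed positive constant. Hence $\Leb\{|u|\le r\}\le Cr$. This makes the functions $|u|^{-1/2}$ uniformly integrable. After decreasing $\eta$, (H3) therefore gives $\int|u|^{-1/2}\le\frac12$.

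Cut $qI$ into at most $q|I|/\pi$ intervals of length at most $2\pi$. On each of them, $u(\tau)=J(\tau/q,Y(\tau/q))$ is a function of the kind just considered, because $q$ is large and $G$ is close to $G_q$. Summing over the intervals proves (b) and gives
\[
\int|J|^{-1/2}\,d\nu\le\frac2{|I|}\cdot\frac1q\cdot\frac{q|I|}{\pi}\cdot\frac12=\frac1\pi<e^{-1}.
\]
Part (c) follows from Jensen's inequality. \done

\subsection{Estimating Birkhoff Sums}

\begin{lemma}
\label{lem:sums}
Let $\psi$ be $\log(1/|J|)$, or $\log^+(r/|J|)$ for some $r>0$. Let $\bar\psi$ be the supremum of $\int\psi\,d\nu$ over standard measures. For every $\varepsilon>0$ there is $c_0>0$ such that
\[
\Leb\{S_n\psi>(\bar\psi+\varepsilon)n\}=O(e^{-c_0n^{1/4}}).
\]
\end{lemma}

\pf Normalized area is an average of standard measures on horizontal segments. So it is enough to prove the bound uniformly for a standard measure $\nu$. Repeated use of Lemma~\ref{lem:standard}(a) gives increasing partitions $\mathcal{F}_i$ of its curve, such that $G^i$ sends the conditional measure on each atom of $\mathcal{F}_i$ to a standard measure.

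Let $L=\lceil n^{1/4}\rceil$, and define $\psi_L$ by replacing $|J|$ with $\max(|J|,e^{-L})$. Then $\psi_L\le\psi$, $|\psi_L|=O(L)$, and $\psi_L$ has Lipschitz constant $O(e^L)$. By Lemma~\ref{lem:standard}(b), $S_n\psi=S_n\psi_L$ outside a set of measure at most $Cne^{-L}$.

On each atom of $\mathcal{F}_{i+L}$, let $X_i$ be the infimum of $\psi_L\circ G^i$. The image of the atom under $G^i$ has length $O((2/q)^L)$. Since $q>2e$, we get $\psi_L\circ G^i\le X_i+\varepsilon/2$ for large $n$. Also $E(X_i|\mathcal{F}_i)\le\bar\psi$.

As $i<n$ runs through one residue class modulo $L$, the variables $X_i-E(X_i|\mathcal{F}_i)$ are martingale differences. There are at most $n/L+1$ of them, each of size $O(L)$. By the Azuma--Hoeffding inequality, their sum exceeds $\varepsilon n/(2L)$ with probability at most $\exp(-c_1n/L^3)$, for some $c_1>0$. Adding over the $L$ classes proves the lemma. \done

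\noindent{\em Proof of Proposition~\ref{prop:robust}}. Let $\Sigma=\{J=0\}\cup\partial\A$. By (H2), $J$ and $\partial_\theta J$ have no common zero. So the $s$-neighborhood of $\Sigma$ has area $O(s)$, and there is $C$ with $d\le C|J|$ on $\A$. Since $G(\A)$ is a compact subset of the interior, we may also assume $|J|\le Cd$ on $G(\A)$.

The function $\|DG\|$ is Lipschitz and lies between $q/2$ and $2q$. Moreover,
\[
m=q|J|/\|DG\|\ge|J|/2.
\]
As $J$ is Lipschitz, hypothesis (i) follows. Lemma~\ref{lem:standard}(c) and Lemma~\ref{lem:sums} give the required bound for $\{S_n\log m<n\}$, because $2-\log2>1$.

Now put $r=C\sqrt\delta$. At a point of $G(\A)$ where $d<\delta$, we have $r/|J|\ge\sqrt\delta/d\ge d^{-1/2}$. Hence $\Delta_\delta\le2\log^+(r/|J|)$ on $G(\A)$. For a standard measure,
\[
\int\log^+(r/|J|)\,d\nu=\int_0^r\nu\{|J|<s\}\,\frac{ds}s=O(r).
\]
So for small $\delta$, Lemma~\ref{lem:sums} gives the required bound for the set where $\sum_{1\le i<n}\Delta_\delta\circ G^i>\varepsilon n/2$. The term $i=0$ exceeds $\varepsilon n/2$ only on a set of area $O(e^{-\varepsilon n/2})$. This proves (ii). \done

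\section{Construction of the Return Map}
\label{sec:construction}

\subsection{Compositions of Folds as Return Maps}
\label{sec:returns}

\begin{proposition}
\label{prop:returns}
Let $f\in\M_0$ and $g\in\Sg_0$. There are maps $f_n\to f$, integers $R_n\to\infty$, and embeddings $\xi_n$ of discs exhausting $\R^2$, with the following properties.
\begin{enumerate}
\item[(a)] $\xi_n^{-1}\circ f_n^{R_n}\circ\xi_n\to g$.
\item[(b)] Let $K$ be compact and $W$ a neighborhood of the cycle of $p$. For large $n$, the sets $f_n^j(\xi_nK)$, $0\le j<R_n$, lie in a fixed compact set, and all but a bounded number of them lie in $W$.
\end{enumerate}
\end{proposition}

\pf After an affine conjugation, $g=(B_\ell\circ F)\circ\cdots\circ(B_1\circ F)$. Let $\alpha_i,\beta_i,\gamma_i,b_i,b_i'$ be the coefficients of $B_i$, with indices taken modulo $\ell$. Take $\zeta_i$ from Lemma~\ref{lem:markers}, with transition maps $\Psi_i$. In the $i$th stage of the return, a small box follows the folded orbit and then the orbit of $\zeta_i$. We perturb $f$ only near the points $\zeta_i$. All limits below are as $n\to\infty$, and we mostly omit $n$ from the notation.

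\medskip
{\em Step 1: the waiting times}. Choose $r_i>0$ and a unit complex number $u_i$ with $u_iD\omega(0)(r_i,0)=\zeta_i$. Then choose a unit complex number $u_i'$ so that the real matrix
\[
A_i=D\chi(0)^{-1}\,u_i'\,D\Psi_i(\zeta_i)\,u_i\,D\omega(0)
\]
preserves the horizontal axis. Thus $A_i$ is upper triangular, with nonzero diagonal entries $A_i^{11}$ and $A_i^{22}$.

Since $\lambda/|\lambda|$ is not a root of unity, there are integers $n_i,n_i'\in[n,n+\sqrt n]$ with $(\lambda/|\lambda|)^{n_i}\to u_i$ and $(\lambda/|\lambda|)^{n_i'}\to u_i'$. Put
\[
v_i=r_i|\lambda|^{-n_i},\qquad\Lambda_i=|\lambda|^{n_i+n_i'},\qquad\Lambda=|\lambda|^{2n}.
\]
Then $\lambda^{n_i}\omega(v_i,0)\to\zeta_i$ and $\Lambda_i=\Lambda^{1+o(1)}$.

\medskip
{\em Step 2: the sizes of the boxes}. Define nonzero real numbers $s_i,t_i$ by
\begin{equation}
\label{eq:scales}
\alpha_is_{i+1}=A_i^{11}\Lambda_it_i,\qquad\gamma_it_{i+1}=A_i^{22}\Lambda_is_i^2 .
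\end{equation}
The second equation fixes the signs of the $t_i$, and the first then fixes those of the $s_i$. For the logarithms of the absolute values, (\ref{eq:scales}) is a linear system. It is nonsingular, since the homogeneous system forces $\log|s_{i+2}|=2\log|s_i|$ around a cycle. Its solution satisfies
\begin{equation}
\label{eq:sizes}
|s_i|=\Lambda^{-2+o(1)},\qquad|t_i|=\Lambda^{-3+o(1)}.
\end{equation}
The chart of the $i$th box is $\xi^{(i)}(x,y)=\chi(s_ix,\,v_i+t_iy)$.

\medskip
{\em Step 3: the perturbation}. For an affine map $h_i$ of the linearizing coordinate, set
\[
\Theta_i(X)=\chi^{-1}\Big(\lambda^{n_i'}\,\Psi_i\circ h_i\big(\lambda^{n_i}\omega((v_i,0)+X/\Lambda_i)\big)\Big)-(0,v_{i+1}).
\]
We determine $h_i$ by requiring
\begin{equation}
\label{eq:jet}
\Theta_i(0)=(b_is_{i+1},\,b_i't_{i+1}),\qquad
D\Theta_i(0)=A_i+\begin{pmatrix}0&0\\ \varepsilon_i&0\end{pmatrix},\qquad
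\varepsilon_i=\frac{\beta_it_{i+1}}{\Lambda_it_i}.
\end{equation}
The first condition says that $h_i$ sends $\lambda^{n_i}\omega(v_i,0)$ to $\Psi_i^{-1}(\lambda^{-n_i'}\xi^{(i+1)}(b_i,b_i'))$. Both points tend to $\zeta_i$. By the chain rule,
\[
D\Theta_i(0)=\big(D\chi(0)^{-1}u_i'D\Psi_i(\zeta_i)+o(1)\big)\,Dh_i\,\big(u_iD\omega(0)+o(1)\big).
\]
Since $\varepsilon_i\to0$, the second condition gives $Dh_i\to I$. Hence $h_i\to\id$.

The maps $\Theta_i$ are bounded in every $C^r$ on a fixed neighborhood of $0$. To see this, note that it is true of
\[
\Gamma_i(X)=\Psi_i\circ h_i\big(\lambda^{n_i}\omega((v_i,0)+|\lambda|^{-n_i}X)\big).
\]
It is then true of $X\mapsto\lambda^{n_i'}\Gamma_i(|\lambda|^{-n_i'}X)$, whose value at $0$ tends to $c$.

The $\ell+1$ homoclinic orbits accumulate only on the cycle. So we can fix disjoint closed discs $W_i$ about the $\zeta_i$ which contain no other point of these orbits. Using fixed cutoff functions, choose $h\to\id$ equal to $h_i$ on a fixed neighborhood of $\zeta_i$ and to the identity outside $\bigcup W_i$. Put $f_n=f\circ h$.

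\medskip
{\em Step 4: the return map}. Let $(x,y)$ range over a compact set. By (\ref{eq:normal}), $\Phi$ sends $\xi^{(i)}(x,y)$ to $\omega(v_i+t_iy,s_i^2x^2)$. Apply in turn $\lambda^{n_i}$, $\Psi_i\circ h_i$ and $\lambda^{n_i'}$. At every intermediate time, the point is within $o(1)$ of the corresponding point of the folded orbit or of the orbit of $\zeta_i$. The point $\zeta_i$ occurs only once on its own orbit, since it is not periodic. By Lemma~\ref{lem:markers}, this trajectory therefore enters $\bigcup W_j$ only at the moment when $h_i$ is applied. So it is a segment of an $f_n$-orbit. This description also proves (b).

In the charts $\xi^{(i)}$ and $\xi^{(i+1)}$, the $i$th stage is $\tilde B_i\circ F$, where
\[
\tilde B_i=\mathrm{diag}(s_{i+1},t_{i+1})^{-1}\circ\Theta_i\circ\mathrm{diag}(\Lambda_it_i,\Lambda_is_i^2).
\]
By (\ref{eq:scales}) and (\ref{eq:jet}), $\tilde B_i(0)=B_i(0)$, and $D\tilde B_i(0)$ agrees with $DB_i$ except in the upper right entry. By (\ref{eq:sizes}), that entry is $O(\Lambda^{-1+o(1)})$, and the derivatives of $\tilde B_i$ of order $r\ge2$ are $O(\Lambda^{3-2r+o(1)})$ on compact sets. Thus $\tilde B_i\to B_i$. Composing the $\ell$ stages proves (a), with $\xi_n=\xi^{(1)}$. \done

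\subsection{Approximating Diffeomorphisms}
\label{sec:diffeos}

The next proof is a real version of the argument of Anders\'en and Lempert \cite{AL}; compare \cite{Tu}.

\begin{lemma}
\label{lem:diffeos}
$\Sg$ contains the maps $(x^2,y)$ and $(x,y^2)$ and every diffeomorphism of $\R^2$.
\end{lemma}

\pf Take $B_0(x,y)=(1+2tx,y)$ and $B_1(x,y)=(x,(y-1)/(4t))$, where $t\ne0$. Then
\begin{equation}
\label{eq:swap}
B_1\circ F\circ B_0(x,y)=(y,\,x+tx^2).
\end{equation}
Letting $t\to0$ shows that $\Sg$ contains the exchange of coordinates. This map and the triangular maps generate the affine group. So $\Sg$ contains all invertible affine maps, and hence the two stated folds.

Let $\mathfrak{g}$ be the set of smooth vector fields $X$ for which there are $g_t\in\Sg$ with $(g_t-\id)/t\to X$ as $t\to0$, from both sides. It is closed. It is a linear space, since we may rescale $t$ and compose two families $g_t$. It contains the affine fields, and it contains $x^2\partial_x$ by (\ref{eq:swap}). It is invariant under any diffeomorphism which lies in $\Sg$ together with its inverse.

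If $X\in\mathfrak{g}$ is complete, then $(g_{t/n})^n\to\exp(tX)$, by the convergence of Euler's method for $X$ and its variational equations. Hence the flow of $X$ lies in $\Sg$ and preserves $\mathfrak{g}$. Differentiating gives $[X,\mathfrak{g}]\subset\mathfrak{g}$.

The fields $y^j\partial_x$ are complete, and
\[
[y^j\partial_x,x^2\partial_x]=2xy^j\partial_x,\qquad[y\partial_x,xy^j\partial_x]=y^{j+1}\partial_x .
\]
By induction, $\mathfrak{g}$ contains all $y^j\partial_x$ and $xy^j\partial_x$. By symmetry, it contains all $x^j\partial_y$ and $x^jy\partial_y$. The identity
\[
[x^j\partial_y,y\partial_x]=x^j\partial_x-jx^{j-1}y\partial_y
\]
gives $x^j\partial_x\in\mathfrak{g}$, and repeated brackets with $y\partial_x$ give all $x^iy^j\partial_x$. So $\mathfrak{g}$ contains all polynomial fields and, being closed, all smooth fields.

Approximating by fields which are piecewise constant in time, we see that $\Sg$ contains the time-one map of every compactly supported time-dependent field. An orientation preserving diffeomorphism of $\R^2$ is smoothly isotopic to the identity, so on any compact set it agrees with such a map. Composing with a reflection covers the other orientation. \done

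\subsection{Folding and Wrapping an Annulus}
\label{sec:wrapping}

We identify the cylinder $Z=\T\times\R$ with $\R^2\setminus\{0\}$ through $(\theta,y)\mapsto e^{-y}(\cos\theta,\sin\theta)$. Thus $y$ increases inward. A smooth map from an open set $U\subset Z$ to $Z$ is {\em realizable} on $U$ if it is a limit of restrictions to $U$ of elements of $\Sg$. Compositions and limits of realizable maps are realizable. It is enough to approximate on each compact subset of $U$.

Let $T_M$ be the Chebyshev polynomial, $T_M(\cos s)=\cos Ms$. If $M\ge2$ is a power of 2, then $T_M$ is an iterate of $T_2(x)=2x^2-1$. Applying it to either Cartesian coordinate therefore gives an element of $\Sg$.

\begin{lemma}
\label{lem:realize}
Let $M,q\ge2$ be powers of 2. The following maps are realizable:
\begin{enumerate}
\item[(a)] $(\theta,\psi(\theta,y))$ on $Z$, if $\partial_y\psi>0$;
\item[(b)] $(\theta,T_M(y))$ on $U_I=\{\theta\notin I\}\cup\{y>1\}$, if $I\subset\T$ is a closed arc with nonempty interior;
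\item[(c)] $(\theta,e(\theta)y)$ on $Z$, if $e$ is smooth and positive somewhere;
\item[(d)] $(q\theta,\,y\sin2q\theta)$ on $Z$.
\end{enumerate}
\end{lemma}

\pf (a) On any compact annulus, linear interpolation between $y$ and $\psi$ is an isotopy of embeddings. By the isotopy extension theorem, the map agrees there with a diffeomorphism of the plane. Now apply Lemma~\ref{lem:diffeos}.

\medskip
(b) Let $\psi$ be an increasing diffeomorphism of $\R$ which extends the inverse of $T_M|_{[1,\infty)}$. Put $\kappa=\psi\circ T_M$, so that $\kappa(y)=y$ for $y\ge1$. By (a), it suffices to realize $\id\times\kappa$ on $U_I$.

Choose a smooth closed convex curve $\gamma:\T\to\R^2$ in the closed upper half-plane, parametrized counterclockwise, with $\gamma(\T\setminus I)$ on the horizontal axis. Let $N$ be its inward unit normal, and put
\[
E_\sigma(\theta,y)=\gamma(\theta)+\sigma yN(\theta),\qquad Q_\sigma(x_1,x_2)=\big(x_1,\sigma\kappa(x_2/\sigma)\big).
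\]
Here $(x_1,x_2)$ are Cartesian coordinates, and $Q_\sigma\in\Sg$ by Lemma~\ref{lem:diffeos}.

Fix a compact set $K\subset U_I$ and take $\sigma>0$ small. On a compact annulus containing $K$ and $(\id\times\kappa)(K)$, the map $E_\sigma$ is an embedding isotopic to the inclusion. So it agrees there with a diffeomorphism of the plane. It is now enough to check that
\[
Q_\sigma\circ E_\sigma=E_\sigma\circ(\id\times\kapp a)\quad\mbox{on }K.
\]
If $\theta\notin I$, then $E_\sigma(\theta,y)=\gamma(\theta)+(0,\sigma y)$, and the identity is clear. If $y>1$, the disc of radius $\sigma y$ about $E_\sigma(\theta,y)$ lies inside $\gamma$. The height of this point thus exceeds $\sigma$, and both sides equal $E_\sigma(\theta,y)$.

\medskip
(c) Choose $C>0$ such that $Ce\ge2$ on some arc $I$. By (a) and (b), the map which preserves $\theta$ and sends $y$ to
\[
\frac{T_2(Ce(\theta)+\sigma y)-T_2(Ce(\theta))}{4C\sigma}=e(\theta)y+\frac{\sigma y^2}{2C}
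\]
is realizable on $\{|y|<1/\sigma\}$. Let $\sigma\to0$.

\medskip
(d) Put $\alpha=\pi/(2q)$ and consider
\[
\Pi(x_1,x_2)=\big(T_q(x_1),\;T_q(x_1\cos\alpha+x_2\sin\alpha)\big)\in\Sg .
\]
It sends $(\cos\theta,\sin\theta)$ to $(\cos q\theta,\cos(q\theta-q\alpha))=(\cos q\theta,\sin q\theta)$. Near the unit circle, in cylinder coordinates, it therefore has the form $(q\theta+O(y),\,e_0(\theta)y+O(y^2))$. Here $qe_0(\theta)$ is the Jacobian of $\Pi$ on the circle. Since $T_q'(\cos s)=q\sin qs/\sin s$,
\[
e_0(\theta)=-\frac{q\sin\alpha}{2}\cdot\frac{\sin2q\theta}{\sin\theta\,\sin(\theta-\alpha)}.
\]
Conjugating by $(\theta,\sigma y)$ and letting $\sigma\to0$ shows that $(q\theta,e_0(\theta)y)$ is realizable on $Z$. Precede it by the map in (c) with
\[
e(\theta)=-\frac{2\sin\theta\,\sin(\theta-\alpha)}{q\sin\alpha},
\]
which is positive on $(0,\alpha)$. \done

\section{An Expanding Measure for the Coupled Maps}
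\label{sec:measure}

\subsection{Defining the Model Map}
\label{sec:model}

The model depends on a power $M$ of 2 and on numbers $\eta\in(0,1)$ and $w>0$. They will be chosen in that order. Put
\[
\phi_0(t,u)=\tfrac12\sin2t\,\arctan T_M\big(\tfrac u4+2\cos2t\big).
\]
The set $E=\{t\in\T:|\cos2t|\le\frac14\}$ consists of four arcs and is invariant under translation by $\pi/2$. Fix a smooth $\pi/2$-periodic function $\rho_0\ge0$ with mean one and support in $E$, and let $\rho=(1-\eta)\rho_0+\eta$. Let $t(\tau)$ be the inverse of $t\mapsto\int_0^t\rho$. This is a diffeomorphism of $\T$ fixing the multiples of $\pi/2$. Define
\[
\phi(\tau,y)=w\,\phi_0(t(\tau),y/w),\qquad G_q(\theta,y)=(q\theta,\phi(q\theta,y)).
\]

\begin{lemma}
\label{lem:model}
If $q\ge2$ is a power of 2, then $G_q$ is realizable on $\{|y|<2w\}$.
\end{lemma}

\pf The function $H(\tau)=\sin2t(\tau)/\sin2\tau$ extends to a smooth positive function on $\T$. The map $G_q$ is obtained by applying in turn
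\[
\Big(\theta,\frac y{4w}+2\cos2t(q\theta)\Big),\quad
(\theta,T_M(y)),\quad
\Big(\theta,\frac w2H(q\theta)\arctan y\Big),\quad
(q\theta,y\sin2q\theta).
\]
Let $I$ be an arc about $0$ on which $2\cos2t(q\theta)\ge\frac32$. The first map sends $\{|y|<2w\}$ into $U_I$. So Lemma~\ref{lem:realize} applies to all four maps. \done

\subsection{The Model Satisfies (H1)--(H3)}
\label{sec:check}

Let $|u|\le1$ and write $v=u/4+2\cos2t$. Then
\[
\partial_u\phi_0=\frac{\sin2t\;T_M'(v)}{8\,(1+T_M(v)^2)},\qquad\partial_tv=-4\sin2t .
\]
The zeros of $T_M'$ are simple and lie in $(-1,1)$, while $|v|\ge\frac74$ wherever $\sin2t=0$. So the two factors in the numerator never vanish together, and every zero is simple in $t$. This proves (H2). By compactness, it also shows that $\int_\T|\partial_u\phi_0|^{-1/2}dt$ is bounded by a constant $C_M$ independent of $u$.

On $E$ we have $|v|\le\frac34$ and $|\sin2t|\ge\frac12$. There $|\partial_u\phi_0|\ge|T_M'(v)|/32$ and $|\partial_tv|\ge2$. Furthermore,
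\[
\int_{-1}^1|T_M'(v)|^{-1/2}dv\le M^{-1/2}\int_0^\pi|\sin Ms|^{-1/2}ds=M^{-1/2}\int_0^\pi(\sin s)^{-1/2}ds .
\]
Consequently, with $C$ depending only on $\rho_0$,
\[
\int_\T|\partial_y\phi|^{-1/2}d\tau=\int_\T|\partial_u\phi_0|^{-1/2}\rho(t)\,dt\le CM^{-1/2}+\eta C_M .
\]
Taking $M$ large and then $\eta$ small gives (H3), for every $w$. Finally, $|\phi|\le\pi w/4<w$, and (H1) holds once $w$ is small.

\subsection{Existence of an Expanding Measure}

\noindent{\em Proof of Theorem~\ref{thm:general}}. By Lemma~\ref{lem:prepare}(b) and a diagonal argument, we may assume $f\in\M_0$. Fix $\phi$ as in Section~\ref{sec:check}. Let $q$ be a power of 2 large enough for Proposition~\ref{prop:robust}, and let $\mathcal{G}$ be the open $C^2$ neighborhood of $G_q$ given there. By Lemma~\ref{lem:model}, there is $g\in\Sg_0$ with $g|_\A\in\mathcal{G}$.

Apply Proposition~\ref{prop:returns} to $g$ and fix a large $n$. Let $\tilde f$ be $f_n$, or any smooth map sufficiently $C^2$-close to $f_n$ on a compact neighborhood of the first $R_n$ images of $\xi_n(\A)$. Then
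\[
G=\xi_n^{-1}\circ\tilde f^{R_n}\circ\xi_n|_\A
\]
belongs to $\mathcal{G}$. By Theorem~\ref{thm:criterion}, $G$ has an ergodic absolutely continuous invariant probability $\mu_G$ with both exponents at least 1. Put
\[
\mu=\frac1{R_n}\sum_{j=0}^{R_n-1}(\tilde f^j\circ\xi_n)_*\mu_G .
\]
This measure is compactly supported, $\tilde f$-invariant and ergodic. By the chain rule, each $\tilde f^j\circ\xi_n$ is a local diffeomorphism off the critical set of $G$, which has zero area. So $\mu$ is absolutely continuous. Its exponents are those of $\mu_G$ divided by $R_n$. Thus $\mu$ is an expanding measure, and $f_n\in\U$.

Let $\mu_n$ be the measure obtained for $\tilde f=f_n$. By Proposition~\ref{prop:returns}(b), these measures are supported in a fixed compact set, and every weak limit is carried by the cycle of $p$. Such a limit is $f$-invariant, so it is the uniform measure on the cycle. \done

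\noindent{\em Proof of Theorem~\ref{thm:families}}. Let $\mathcal{W}$ be the set of families in $\mathcal{V}$ such that $f_a\in\U$ for some $a$. Since $\U$ is open, $\mathcal{W}$ is open, and for each of its members the set of such $a$ contains an interval.

For any family in $\mathcal{V}$ we have $f_{a_*}\in\M$. By Theorem~\ref{thm:general}, there are $g_n\in\U$ converging to $f_{a_*}$. The families $(f_a+g_n-f_{a_*})_a$ converge to the given one and lie in $\mathcal{W}$ for large $n$. So $\mathcal{W}$ is dense in $\mathcal{V}$, which accumulates on the product family by (\ref{eq:example}). \done

\subsection{The Limit of Zero Coupling and Proof of Theorem~\ref{thm:limit}}

Let $a$ be exact and write $P=P_a$. The map $P|_{I_a}$ has the specification property, by a theorem of Blokh (see \cite{Bu}). So it has infinitely many cycles, and their measures are dense among its invariant probabilities \cite{Si}. All these cycles are repelling, because by Singer's theorem a nonrepelling cycle would attract a subinterval of $I_a$ (see \cite{MS}). In particular, $0$ is not periodic.

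Let $O\subset I_a$ be a cycle, of period $k$, which the orbit of $0$ does not meet. This excludes at most one cycle. Take $p,p'\in O$. Then $(p,p')$ is a source of $P\times P$, and the derivative of $(P\times P)^k$ there is a multiple of the identity. We claim that $P\times P$ is a limit of maps in $\M$ with focus $(p,p')$ and the same cycle.

By exactness, every point of $I_a$ has preimages in any given subinterval under all sufficiently high iterates. Using this and the local inverses at $p$ and $p'$, choose:
\begin{itemize}
\item a $P$-orbit $(y_j)_{j\in\mathbb{Z}}$ with $y_0\notin O$, with $y_{kj}\to p'$ as $j\to-\infty$, and with $y_{kj}=p'$ for large $j$;
\item a backward $P$-orbit $(x_j)_{j\le0}$ with $x_0=0$ and $x_{kj}\to p$ as $j\to-\infty$;
\item a forward $P$-orbit $(x_j)_{j\ge1}$ with $x_1$ arbitrarily close to $P(0)=a$ and $x_{kj}=p$ for large $j$.
\end{itemize}
Of all these points only $x_0$ is critical, since $0$ is not periodic and its orbit misses $O$.

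The point $y_0$ occurs once in the sequence $(y_j)$ and is isolated in it. Fix a smooth function $\beta$ equal to 1 near $y_0$ and to 0 near all the other $y_j$. It does not depend on $x_1$. For the map
\[
(x,y)\mapsto\big(P(x)+(x_1-a)\beta(y),\;P(y)\big),
\]
the sequence $(x_j,y_j)$ is a folded homoclinic orbit of $(p,p')$. Now apply Lemma~\ref{lem:prepare}(a), with $h$ equal near $(p,p')$ to a small rotation about this point. The source becomes a repelling focus. Letting the angle and $x_1-a$ tend to zero proves the claim.

By Theorem~\ref{thm:general} and a diagonal argument, $P\times P$ is a limit of maps in $\U$ with expanding measures converging to the uniform measure on the cycle of $(p,p')$. This proves the first assertion of Theorem~\ref{thm:limit}.

If $p'=P^j(p)$, the limit measure is $(\id,P^j)_*\nu_O$, where $\nu_O$ is the uniform measure on $O$. Choose cycles with $\nu_O\to\nu$. Since $\nu$ has no atoms, they eventually differ from the excluded cycle. For fixed $j$, the measures $(\id,P^j)_*\nu_O$ converge to $(\id,P^j)_*\nu$. Since $\nu$ is mixing, the latter converges to $\nu\times\nu$ as $j\to\infty$. A final diagonal argument completes the proof. \done

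\end{document}
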